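\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf Minimal asymmetric hypergraphs from a single path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Ne\v{s}et\v{r}il found infinitely many minimal asymmetric $k$-uniform hypergraphs for each $k\ge 3$. For $k\ge 6$, a second and much longer construction gave them examples in which all proper subhypergraphs on two or more vertices have involutions.

We obtain both results from one construction with a short direct proof. It gives the statement about involutions for $k=3,4,5$ as well.

\bigskip
\noindent{\bf Keywords:} minimal asymmetric hypergraph, automorphism, involution.
\end{abstract}

\section{Introduction}

All graphs and hypergraphs below are finite. A graph is \emph{asymmetric} if the identity is its only automorphism, and \emph{symmetric} otherwise. An asymmetric graph on at least two vertices is \emph{minimal asymmetric} if all its proper induced subgraphs on at least two vertices are symmetric.

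Almost all graphs are asymmetric, by a theorem of Erd\H{o}s and R\'enyi \cite{ER}. Ne\v{s}et\v{r}il conjectured that only finitely many of them are minimal. Following work of Sabidussi \cite{Sab} and of Ne\v{s}et\v{r}il and Sabidussi \cite{NS}, the conjecture was settled by Schweitzer and Schweitzer.

\begin{theorem}[\cite{SS}]
Up to isomorphism, the number of minimal asymmetric graphs is $18$.
\end{theorem}

The same definitions apply to a \emph{$k$-graph}, that is, a pair $(X,\mathscr{M})$ in which $\mathscr{M}$ is a set of $k$-element subsets of $X$, called edges. A \emph{sub-$k$-graph} of it is any $k$-graph $(X',\mathscr{M}')$ with $X'\subseteq X$ and $\mathscr{M}'\subseteq\mathscr{M}$. It is \emph{proper} if $(X',\mathscr{M}')\ne(X,\mathscr{M})$. Thus a proper sub-$k$-graph need not be induced, and it may contain all the vertices. The \emph{degree} of a vertex is the number of edges containing it, and an \emph{involution} is an automorphism of order two.

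Jiang and Ne\v{s}et\v{r}il showed that for each $k\ge3$ the number of minimal asymmetric $k$-graphs is infinite. They proved this in two strong forms.

\begin{theorem}[\cite{JN}]
\label{thm:JN}
\leavevmode
\begin{itemize}
\item[(a)] For each $k\ge3$, there are infinitely many asymmetric $k$-graphs whose proper sub-$k$-graphs on at least two vertices are all symmetric.
\item[(b)] For each $k\ge6$, there are infinitely many asymmetric $k$-graphs whose proper sub-$k$-graphs on at least two vertices all have involutions.
\end{itemize}
\end{theorem}

Their proof of (a) takes a cycle of edges, runs a second family of edges across it, and adds one more edge to break the symmetry. It passes through a description of the automorphisms of the intermediate $k$-graph. Their proof of (b) arranges copies of three different gadgets in a layered tree and uses induction on the layers. Bohnert and Winter \cite{BW} later obtained minimal asymmetric $k$-graphs that are linear and have maximum degree $2$. They join several copies of the intermediate $k$-graph from (a), treating $k=3$ and $k=5$ separately.

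We give a short proof of the following statement, which contains both parts of Theorem~\ref{thm:JN} and extends (b) to all $k\ge3$.

\begin{theorem}
\label{thm:main}
For all integers $k\ge3$ and $t\ge k-2$, there is a $k$-graph $H_{k,t}$ on $4t+k$ vertices with the following properties.
\begin{itemize}
\item[1.] $H_{k,t}$ is asymmetric.
\item[2.] Each proper sub-$k$-graph of $H_{k,t}$ on at least two vertices has an involution.
\end{itemize}
\end{theorem}

Two ideas come from the proof of (a) in \cite{JN}. One is to use a chain of edges with vertices of degree one, so that a break in the chain leaves two interchangeable vertices. The other is to destroy the symmetry by adding a near copy of one edge. Indeed, for $k=3$ our example is theirs, apart from the length of the cycle. What is new is the passage to general $k$: we fill up all the edges from one common set of $k-2$ vertices, in a mirror-symmetric way. The common set makes the second family of edges unnecessary, and deleting it leaves a path, whose automorphisms are evident. The mirror symmetry makes the layered construction unnecessary.

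Section~\ref{sec:proof} contains the whole proof and uses no earlier result. Section~\ref{sec:remarks} comments on vertex degrees and on the smallest asymmetric $k$-graphs.

\section{The proof of Theorem \ref{thm:main}}
\label{sec:proof}

Cover the set of integers $P=\{-2t,\dots,2t+1\}$ by the \emph{blocks}
\begin{align*}
B_{-t}&=\{-2t,\,-2t+1\},\\
B_i&=\{2i-1,\,2i,\,2i+1\}\qquad(-t<i<t),\\
B_t&=\{2t-1,\,2t\},\\
B_{t+1}&=\{2t,\,2t+1\}.
\end{align*}
They form a path: consecutive blocks share exactly one vertex, and all other pairs of blocks are disjoint. Their sizes, in order, are $2,3,\dots,3,2,2$, with at least one $3$.

Let $W=\{w_0,\dots,w_{k-3}\}$ be a set of $k-2$ further vertices, with indices read modulo $k-2$. The $k$-graph $H_{k,t}$ has the $4t+k$ vertices $P\cup W$ and the edges
\[
M_i=\begin{cases}
B_i\cup\bigl(W\setminus\{w_{|i|}\}\bigr)&\text{for }-t<i<t,\\
B_i\cup W&\text{for }i\in\{-t,\,t,\,t+1\}.
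\end{cases}
\]
Figure~\ref{fig:H} shows an example. Each of the two properties in Theorem~\ref{thm:main} takes one lemma.

\begin{figure}[ht]
\[
\begin{array}{l|cccccccccc|cc}
 &-4&-3&-2&-1&0&1&2&3&4&5&w_0&w_1\\ \hline
M_{-2}&\bullet&\bullet& & & & & & & & &\bullet&\bullet\\
M_{-1}& &\bullet&\bullet&\bullet& & & & & & &\bullet& \\
M_{0} & & & &\bullet&\bullet&\bullet& & & & & &\bullet\\
M_{1} & & & & & &\bullet&\bullet&\bullet& & &\bullet& \\
M_{2} & & & & & & & &\bullet&\bullet& &\bullet&\bullet\\
M_{3} & & & & & & & & &\bullet&\bullet&\bullet&\bullet
\end{array}
\]
\caption{The incidences of $H_{4,2}$}
\label{fig:H}
\end{figure}

\begin{lemma}
\label{lem:asym}
$H_{k,t}$ is asymmetric.
\end{lemma}

\begin{proof}
Let $\phi$ be an automorphism. The vertices of $P$ have degree at most two, while those of $W$ lie in the three edges $M_{-t},M_t,M_{t+1}$. So $\phi$ preserves $P$ and $W$, and it permutes the blocks $B_i=M_i\cap P$. As the blocks form a path, $\phi$ either keeps or reverses their order, and the sizes $2,3,\dots,3,2,2$ rule out a reversal. Hence $\phi$ maps every block, and therefore every edge, to itself.

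It follows that $\phi$ fixes the common vertex of any two consecutive blocks. Each block has at most one vertex not of this kind, so $\phi$ fixes $P$ pointwise. Finally, for $0\le j\le k-3$ we have $j<t$, so $W\setminus M_j=\{w_j\}$ and $\phi$ fixes $w_j$.
\end{proof}

\begin{lemma}
\label{lem:inv}
Each proper sub-$k$-graph $G$ of $H_{k,t}$ on at least two vertices has an involution.
\end{lemma}

\begin{proof}
Call two vertices of $G$ \emph{twins} if they lie in the same edges of $G$. The transposition of two twins is an involution. Let $I$ be the set of all $i$ such that $M_i$ is an edge of $G$. Since $G$ is proper and $H_{k,t}$ has no isolated vertex, $I\ne\{-t,\dots,t+1\}$.

\smallskip
\noindent{\bf Case 1.} $I\subseteq\{t,t+1\}$. If $I$ is empty, any two vertices are twins. Otherwise $2t$ and $w_0$ are twins, as both lie in every edge of $G$.

\smallskip
\noindent{\bf Case 2.} $I=\{-t,\dots,t\}$. Map $x$ to $-x$ for $-2t\le x\le 2t$, and fix the other vertices of $G$. This sends $M_i$ to $M_{-i}$ for each $i\in I$, so it is an involution.

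\smallskip
\noindent{\bf Case 3.} In the remaining case, $I$ contains an index $a<t$ and misses an index $b\in\{-t,\dots,t\}$. Walking from $a$ to $b$, we find $i\in I$ with $i<t$ and a neighbouring index $i+\varepsilon\in\{-t,\dots,t\}\setminus I$, where $\varepsilon=\pm1$. In $H_{k,t}$, the vertex $2i$ lies only in $M_i$, and the vertex $2i+\varepsilon$ lies only in $M_i$ and $M_{i+\varepsilon}$. So these two vertices are twins in $G$.
\end{proof}

Theorem~\ref{thm:main} is proved, and letting $t$ vary gives Theorem~\ref{thm:JN}.

\section{Concluding remarks}
\label{sec:remarks}

\noindent{\bf 1.}
For fixed $k$, both constructions in \cite{JN} have bounded degrees. The $3$-graphs $H_{3,t}$ have maximum degree $3$, but for $k\ge4$ the degrees in $W$ grow with $t$. A small change avoids this. Take $s\ge k-2$, $t=2s$ and $W=\{w_j: j\in\mathbb{Z}_s\}$. Fill up the three blocks of size two with $\{w_0,\dots,w_{k-3}\}$, and every other block $B_i$ with $A_{\lfloor |i|/2\rfloor}$, where $A_j=\{w_j,\dots,w_{j+k-4}\}$ for $j\in\mathbb{Z}_s$.

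Each vertex of $W$ still has degree at least three, because each $A_j$ is used at least three times. The proof of Lemma~\ref{lem:asym} now ends with $A_j\setminus A_{j+1}=\{w_j\}$, and the proof of Lemma~\ref{lem:inv} is unchanged. All degrees are at most $4(k-3)+3$. This is weaker than the bounds $3$ and $k$ noted in \cite{JN} for the two constructions there, and we do not recover the linear examples of \cite{BW}.

\bigskip
\noindent{\bf 2.}
Jiang and Ne\v{s}et\v{r}il \cite{JN} also found the least order $n(k)\ge2$ of an asymmetric $k$-graph: $n(2)=n(3)=6$, and $n(k)=k+2$ for $k\ge4$. Their upper bound for $k\ge4$ rests on the fact that replacing every edge by its complement in the vertex set preserves the automorphism group. The same fact gives the lower bounds, and so it replaces their case analysis for $k=3$.

Let $k\ge3$. On at most $k$ vertices, every permutation is an automorphism. On $k+1$ vertices, the complements are singletons, and some two vertices are both among them or both not, so they can be transposed. On $k+2$ vertices, the complements form an arbitrary graph. It is classical that an asymmetric graph on $n\ge2$ vertices exists if and only if $n\ge6$ (see \cite{ER}). Hence $n(k)=k+2$ for $k\ge4$, and $n(3)\ge6$.

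Equality for $k=3$ is shown by the example in \cite{JN}, with edges $123$, $245$, $246$, $345$. The vertices $1,\dots,6$ have degrees $1,3,2,3,2,1$. The two edges through vertices of degree one have the different degree patterns $(1,3,2)$ and $(3,3,1)$. So an automorphism fixes $1,2,3,6$, and then also $4$ and $5$.

\end{document}
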